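\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bQ{\mathbf{Q}}
\def\hP{\widehat{\mathbf{P}}}
\def\hE{\widehat{\mathbf{E}}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}
\title[Branching killed processes with arbitrary motion]{Survival probabilities and Yaglom limits of branching killed processes with arbitrary spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study branching systems whose particles follow an arbitrary killed Markov process. In the subcritical case, we bound the probability of reaching any space-time set from below by an explicit and optimal function of the first moment. Under the condition $\sum_k k(\log k)p_k<\infty$, we prove that the system has a Yaglom limit if and only if a single particle has one. No spectral gap or recurrence is assumed, and the moment condition cannot be weakened. We then consider L\'evy motions killed at the origin, with arbitrary jumps and any finite offspring mean. For every nonlattice, nonmonotone L\'evy process, the ratio of the survival probability to the mean population size converges. We give a necessary and sufficient condition for the limit to be positive, and prove a Yaglom-type theorem whenever it is. This condition can fail even for binary branching with exponentially fast extinction. We also determine the tail of the all time maximum in the subcritical case.
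\end{abstract}

\maketitle

\section{Introduction}

Let $\xi=(\xi_t,\bP_x)$ be a Borel right process on a Lusin space $E$, with lifetime $\tau$. The \emph{branching killed process} with motion $\xi$ starts from one particle, which follows $\xi$ and disappears without offspring if it reaches the time $\tau$. Until then it branches at rate $\beta>0$, leaving $k$ children at its current position with probability $p_k$. The children evolve independently by the same rules. We write $Z_t$ for the point measure of the positions at time $t$, $|Z_t|$ for its mass, and $\zeta$ for the extinction time. The law of the system is $\P_x$, or $\P_\mu$ when the position of the first particle has law $\mu$.

Throughout, $p_0+p_1<1$ and $m:=\sum_k kp_k<\infty$. With $f(u):=\sum_kp_ku^k$, put
\[
\alpha:=\beta(1-m),\qquad \Phi(u):=\beta\big(f(1-u)-(1-u)\big)=:(\alpha+\varphi(u))u .
\]
The mean population size is
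\[
v_t(x):=\E_x|Z_t|=e^{-\alpha t}\bP_x(\tau>t).
\]

When there is no killing, $|Z_t|$ is a continuous-time Galton--Watson process. Let $g(t)$ be its survival probability. Two classical theorems describe the subcritical case $m<1$; see \cite{AH,HSV}. First, $e^{\alpha t}g(t)$ decreases to a constant $C_{sub}$, which is positive if and only if
\begin{equation}\label{LlogL}
\sum_{k\ge1}k(\log k)p_k<\infty .
\end{equation}
Second, whether or not \eqref{LlogL} holds, the population conditioned on survival converges in law to the Yaglom distribution. Its generating function $\mathcal B$ is determined by
\begin{equation}\label{defB}
\mathcal B(1-g(t))=1-e^{-\alpha t},\qquad t\ge0 .
\end{equation}

Spatial versions of these theorems have mostly been proved when the mean semigroup is asymptotically of rank one. See Joffe and Spitzer \cite{JS} for finitely many types, Hering \cite{Her} for branching diffusions, and Liu, Ren, Song and Sun \cite{LRSS} for superprocesses; see also \cite{HY,HKMPR}. Brownian motion with drift $-\rho$ killed at the origin has no spectral gap and falls outside this setting. For that motion, Hou, Ren, Song and Zhu \cite{HRSZ} proved, under $m<1$ and \eqref{LlogL}, that
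\begin{equation}\label{principle}
\P_x(\zeta>t)\sim\Gamma\,\E_x|Z_t|,\qquad t\to\infty,
\end{equation}
with $\Gamma=C_{sub}$ for $\rho\le0$ and with a constant depending on $\rho$ for $\rho>0$. They also found the tail of the all time maximum and the conditional limits of the maximal position, and they raised the problem of L\'evy motions. Ren, Song and Zhu \cite{RSZ} treated that problem under additional conditions on the L\'evy process. The maximum of a subcritical system has been studied for Brownian motion in \cite{SF}, for spectrally negative and stable processes in \cite{Pro,HJRS}, and for random walks in \cite{NZ,HZ}.

Killing can also force extinction when $m>1$, as in Kesten's model \cite{Kes78}. For binary branching Brownian motion, Harris and Harris \cite{HH} showed that \eqref{principle} holds when $\rho>\sqrt{2\beta}$. It fails when $\rho=\sqrt{2\beta}$; see \cite{Kes78,MS}.

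These results each rest on fine estimates for a particular class of motions. The purpose of this paper is to determine what holds for all motions, and then to decide exactly when \eqref{principle} holds for L\'evy motions.

Let $D\subset[0,\infty)\times E$ be a Borel set and put $T_D:=\inf\{t<\tau:(t,\xi_t)\in D\}$, with $\inf\emptyset=\infty$. Freeze each particle when its line of descent first enters $D$, and let $N_D$ be the number of frozen particles. Then $\{N_D>0\}$ is the event that the system visits $D$. For $m<1$ the many-to-one formula gives $\E_xN_D=\bE_xe^{-\alpha T_D}$. In this case define $H:[0,1]\to[0,1]$ by $H(0):=0$ and $H(e^{-\alpha t}):=g(t)$. Our first main result needs no moment condition.

\begin{theorem}\label{thm1}
Suppose that $m<1$. For every motion, every $x\in E$ and every Borel set $D$,
\begin{equation}\label{e:H}
H(\E_xN_D)\le \P_x(N_D>0)\le \E_xN_D .
\end{equation}
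If this probability is positive, then
\begin{equation}\label{e:B}
\E_x\big(z^{N_D}\,\big|\,N_D>0\big)\ge\mathcal B(z),\qquad z\in[0,1].
\end{equation}
In particular,
\begin{equation}\label{e:Csub}
C_{sub}\,\bE_xe^{-\alpha T_D}\le\P_x(N_D>0)\le\bE_xe^{-\alpha T_D}.
\end{equation}
\end{theorem}

\begin{remark}
The Galton--Watson process is extremal. Without killing and with $D=\{t\}\times E$, the lower bound in \eqref{e:H} is an equality, and the lower bounds in \eqref{e:B} and \eqref{e:Csub} are attained as $t\to\infty$. Under \eqref{LlogL}, the bounds \eqref{e:Csub} give the order of magnitude of every survival probability, every hitting probability and every tail of a maximum, with constants that do not depend on the motion. By \eqref{e:B}, the conditional laws of $N_D$ are tight over all motions and all sets $D$.
\end{remark}

Our second main result concerns exact asymptotics. Given an initial law $\mu$ with $\bP_\mu(\tau>t)>0$ for all $t$, put
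\[
\nu_t:=\bP_\mu(\xi_t\in\cdot\mid\tau>t).
\]

\begin{theorem}\label{thm2}
Suppose that $m<1$.
\begin{enumerate}
\item[(i)] Assume \eqref{LlogL}. Then $\P_\mu(Z_t\in\cdot\mid\zeta>t)$ converges in total variation if and only if $\nu_t$ does. In this case the limit is a quasi-stationary distribution of $Z$ that depends on $\mu$ only through $\nu:=\lim\nu_t$, and
\begin{equation}\label{e:Gamma}
\lim_{t\to\infty}\frac{\P_\mu(\zeta>t)}{\E_\mu|Z_t|}
=\lim_{n\to\infty}\frac{\P_\nu(\zeta>n)}{\E_\nu|Z_n|}\in[C_{sub},1].
\end{equation}
\item[(ii)] Assume \eqref{LlogL}. If $\bP_\mu(\tau>t+1)\sim\bP_\mu(\tau>t)$, then
\[
\P_\mu(\zeta>t)\sim C_{sub}\,e^{-\alpha t}\bP_\mu(\tau>t),
\]
and the law of $|Z_t|$ given $\zeta>t$ converges to the Yaglom distribution.
\item[(iii)] If \eqref{LlogL} fails, there are a motion and an initial law for which $\nu_t$ converges in total variation but $\P_\mu(Z_t\in\cdot\mid\zeta>t)$ does not converge, even weakly.
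\end{enumerate}
\end{theorem}

\begin{remark}
With finitely many types, Yaglom's theorem needs no moment condition \cite{JS}. Parts (i) and (iii) show that, for general motions, \eqref{LlogL} is exactly the condition under which Yaglom limits pass from one particle to the system. Part (ii) explains the asymptotic independence of branching and motion observed in \cite{HRSZ} for $\rho\le0$.
\end{remark}

In the remaining results, $\xi$ is a real L\'evy process, $E=(0,\infty)$ and $\tau:=\inf\{t:\xi_t\le0\}$. Let $M_t$ be the largest position at time $t$ and $M:=\sup_tM_t$. We use the following hypothesis, which contains no moment or tail condition.

\smallskip
\noindent\textbf{(H)} Neither $\xi$ nor $-\xi$ is a subordinator, and the law of $\xi_1-\xi_0$ is not carried by a set of the form $a+b\mathbb Z$.
\smallskip

The function $\psi(\lambda):=\log\bE_0e^{\lambda\xi_1}\in(-\infty,\infty]$ is lower semicontinuous on $[0,\infty)$, is strictly convex where it is finite, and tends to $\infty$ with $\lambda$. Let $\theta\ge0$ be its minimizer on $[0,\infty)$. Put $c:=-\psi'(\theta-)\in[0,\infty)$ if $\theta>0$, and $c:=0$ if $\theta=0$. Finally, put
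\[
\Lambda:=\beta(m-1)+\psi(\theta),\qquad \chi:=\Lambda+\theta c .
\]
Our third main result covers subcritical, critical and supercritical offspring distributions.

\begin{theorem}\label{thm3}
Assume \textup{(H)}. For every $x>0$ the limit
\[
\Gamma:=\lim_{t\to\infty}\frac{\P_x(\zeta>t)}{\E_x|Z_t|}
\]
exists and does not depend on $x$. It is positive if and only if $\chi<0$ and \eqref{LlogL} holds. When $\Gamma>0$, we have the following.
\begin{enumerate}
\item[(i)] If $\theta=0$, then $\Gamma=C_{sub}$, and the law of $|Z_t|$ given $\zeta>t$ converges to the Yaglom distribution. For any $d_t\in\R$ and $b_t\to\infty$, the law of $(M_t-d_t)/b_t$ given $\zeta>t$ converges if and only if the law of $(\xi_t-d_t)/b_t$ given $\tau>t$ does, and the limits agree.
\item[(ii)] If $\theta>0$, then $\P_x(Z_t\in\cdot\mid\zeta>t)$ converges weakly to a quasi-stationary distribution that does not depend on $x$.
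\end{enumerate}
\end{theorem}

\begin{remark}
If $m<1$, then $\chi<0$ by convexity, so \eqref{principle} is equivalent to \eqref{LlogL} for every L\'evy process satisfying (H). For Brownian motion with drift $-\rho$ we have $\theta=\max(\rho,0)$ and $c=0$, and we recover \eqref{principle} in the settings of both \cite{HRSZ} and \cite{HH}.

We will see that $\E_x|Z_t|=e^{\Lambda t+o(t)}$. When $c>0$ there is therefore a further transition inside the region of exponentially fast extinction: for $-\theta c\le\Lambda<0$, the first moment has the wrong order even if the branching is binary. An example with $c>0$ is the L\'evy measure $y^{-3}e^{-y}1_{\{y>1\}}\dd y$ together with a large negative drift. The condition $\chi<0$ has the same form as Biggins' condition for additive martingales \cite{Big}. We do not determine the order of the survival probability when $\Gamma=0$.
\end{remark}

Our last result concerns the all time maximum. For $m<1$, let $S$ and $-I$ be the supremum and the infimum of $\xi$, started from $0$, up to an independent exponential time of rate $\alpha$. Put $\bar F(y):=\bP(S>y)$. Let $w(y)$ be the probability that the system without killing, started from $0$, exceeds $y$, and put $\Phi_0(u):=u\varphi(u)$.

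\begin{theorem}\label{thm4}
Suppose that $m<1$, that \eqref{LlogL} holds, and that $-\xi$ is not a subordinator. Assume that, for some $\gamma\in[0,\infty)$,
\begin{equation}\label{e:Lgamma}
\lim_{y\to\infty}\bar F(y+z)/\bar F(y)=e^{-\gamma z},\qquad z\in\R .
\end{equation}
Then for every $x>0$,
\[
\lim_{y\to\infty}\frac{\P_x(M>y)}{\bar F(y)}=C_*R(x),\qquad
R(x):=e^{\gamma x}-\bE_x\big(e^{-\alpha\tau+\gamma\xi_\tau};\tau<\infty\big)>0 .
\]
Here $C_*=1$ if $\gamma=0$, and otherwise
\[
C_*=1-\frac{\gamma}{\alpha}\int_0^\infty e^{\gamma a}\,\bE\,\Phi_0(w(a+I))\,\dd a\in[C_{sub},1].
\]
\end{theorem}

\begin{remark}
Condition \eqref{e:Lgamma} concerns one particle only. It holds for spectrally negative processes, for which $S$ is exponential. It is also the usual conclusion of ruin theory in the Cram\'er, subexponential and convolution equivalent regimes; see \cite{BD94,KKM}. For Brownian motion with drift $-\rho$ we get $R(x)=2e^{\rho x}\sinh(x\sqrt{2\alpha+\rho^2})$, as in \cite{HRSZ}. Without \eqref{e:Lgamma}, the bounds \eqref{e:Csub} still apply.
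\end{remark}

\begin{remark}
The Feynman--Kac representation, and the idea of keeping the nonlinearity only during a final time interval of fixed length, are taken from \cite{HRSZ}. The proof of Theorem \ref{thm1} uses the fact that earlier branching makes a set easier to reach, which is in the spirit of the tree comparisons of Pemantle and Peres \cite{PP}. Lemma \ref{criterion} below decides, for any motion and any $m$, whether the two sides of \eqref{principle} have the same order. It is a quantitative relative of the spine criteria of \cite{LPP}.
\end{remark}

\noindent{\bf Organization of the paper:} Section \ref{sec2} contains the estimates that are valid for all motions. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, Theorem \ref{thm3} in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{The branching mechanism}

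Expanding $f$ gives
\[
\varphi(u)=\beta\sum_{\ell\ge1}\Big(\sum_{k>\ell}p_k\Big)\big(1-(1-u)^\ell\big).
\]
Thus $\varphi$ is continuous, increasing and concave on $[0,1]$, with $\varphi(0)=0$. Since $\int_0^1(1-(1-u)^\ell)u^{-1}\dd u=\sum_{j\le\ell}1/j$, for every $b>0$ we have
\begin{equation}\label{e:phi}
\int_0^\infty\varphi(e^{-bs})\,\dd s=\frac1b\int_0^1\frac{\varphi(u)}{u}\,\dd u<\infty
\quad\Longleftrightarrow\quad\eqref{LlogL}.
\end{equation}
For the process without killing, put $V_t(a):=1-\E(1-a)^{|Z_t|}$. Then $\partial_tV_t=-\Phi(V_t)$, $V_0(a)=a$ and $V_t(1)=g(t)$. The function $V_t$ is $C^1$ and concave on $[0,1]$, and
\begin{equation}\label{e:V}
V_t(a)\le e^{-\alpha t}a,\qquad V_t'(a)\Phi(a)=\Phi(V_t(a)).
\end{equation}
Moreover, $e^{\alpha t}g(t)=\exp\{-\int_0^t\varphi(g(s))\dd s\}$.

\subsection{The F-KPP equation along the path of a particle}

Fix $D$ and write $T:=T_D$. When $m\ge1$ we only use sets of the form $D=\{t\}\times E$. Let $\E_{r,y}$ refer to the system started from $y$ at time $r$. For $a\in[0,1]$ define
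\[
Y^a_r:=\begin{cases}1-\E_{r,\xi_r}(1-a)^{N_D},& r<T\wedge\tau,\\ a,& T\le r,\\ 0,&\tau\le r<T.\end{cases}
\]
Decompose at the first branching time and use the Markov property. This shows that
\[
e^{-\beta(r\wedge T)}Y^a_r+\int_0^{r\wedge T}\beta e^{-\beta s}\big(1-f(1-Y^a_s)\big)\dd s
\]
is the conditional expectation, given the path up to time $r$, of
\[
ae^{-\beta T}+\int_0^{T}\beta e^{-\beta s}\big(1-f(1-Y^a_s)\big)\dd s .
\]
We work with right-continuous versions. This changes neither time integrals nor the values at countably many fixed times. Integration by parts yields that
\begin{equation}\label{e:mart}
Y^a_r-\int_0^{r\wedge T}\Phi(Y^a_s)\,\dd s
\quad\text{and}\quad
Y^a_r\,e^{-\alpha(r\wedge T)-\int_0^{r\wedge T}\varphi(Y^a_s)\dd s}
\quad\text{are martingales.}
\end{equation}
Write $Y:=Y^1$. Define $\bar Y$ in the same way as $Y$, with $\E_{r,\xi_r}N_D$ in the first line. Then $Y\le\bar Y$, and $e^{-\alpha(r\wedge T)}\bar Y_r$ is a martingale.

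Put $u^a_t(x):=1-\E_x(1-a)^{|Z_t|}$ and $u_t(x):=u_t^1(x)=\P_x(\zeta>t)$. For $D=\{t\}\times E$ and $0\le n\le t$, \eqref{e:mart} gives the Feynman--Kac formula
\begin{equation}\label{e:FK}
u^a_t(x)=e^{-\alpha(t-n)}\bE_x\Big(u^a_n(\xi_{t-n})\,e^{-\int_n^t\varphi(u^a_s(\xi_{t-s}))\dd s};\tau>t-n\Big).
\end{equation}

\subsection{Two consequences of the Feynman--Kac formula}

In this subsection $m$ is arbitrary. Define
\[
\bQ^t_\mu:=\bP_\mu(\cdot\mid\tau>t),\qquad
A^n_t:=\int_n^t\varphi\big(v_s(\xi_{t-s})\wedge1\big)\dd s,\qquad A_t:=A^0_t .
\]
We also write $\bQ^t_\mu$ for the expectation. These objects involve only one particle. By the Markov property, for $h\ge0$ and $s\le t$,
\begin{equation}\label{e:Qs}
\bQ^t_\mu\big(h(\xi_{t-s})\big)=\nu_{t-s}(hv_s)/\nu_{t-s}(v_s).
\end{equation}

\begin{lemma}\label{criterion}
For $\eta\in(0,1)$, let $\Omega_t$ be the event that $v_j(\xi_{t-j})<1/\eta$ for all integers $0\le j\le t$. Then
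\[
\bQ^t_\mu\big(e^{-A_t}\big)\le\frac{\P_\mu(\zeta>t)}{\E_\mu|Z_t|}\le\eta+\bQ^t_\mu\big(e^{-\eta A_t};\Omega_t\big).
\]
In particular, the ratio tends to $0$ if and only if $A_t\to\infty$ in $\bQ^t_\mu$-probability.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{e:FK} with $n=0$, since $u_s\le v_s\wedge1$.

For the upper bound, take $D=\{t\}\times E$. Let $G$ be the event that $Y_r>\eta\bar Y_r$ for all $r\le t$, and let $\sigma:=\inf\{r:Y_r\le\eta\bar Y_r\}\wedge t$. Off $G$ we have $Y_\sigma\le\eta\bar Y_\sigma$. On $G$ we have $\tau>t$ and $\bar Y<1/\eta$, and concavity gives $\varphi(Y_r)\ge\eta\varphi(\bar Y_r\wedge1)$. Stopping the second martingale in \eqref{e:mart} at $\sigma$, we get
\[
\P_\mu(\zeta>t)\le\eta\,\bE_\mu\big(e^{-\alpha\sigma}\bar Y_\sigma\big)+e^{-\alpha t}\bE_\mu\big(e^{-\eta A_t};\Omega_t,\tau>t\big).
\]
The first expectation on the right equals $\E_\mu|Z_t|$.
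\end{proof}

On the space of nonempty configurations, consider the measure
\[
\Pi^\mu_t:=\P_\mu(Z_t\in\cdot\,,\ \zeta>t)\big/\E_\mu|Z_t|,
\]
and denote its mass by $|\Pi^\mu_t|$. The norm $\|\cdot\|$ is the supremum of the absolute value over all events.

\begin{lemma}\label{approx}
For $0\le n\le t$,
\[
|\Pi^\mu_t|\le|\Pi_n^{\nu_{t-n}}|\qquad\text{and}\qquad
\big\|\Pi^\mu_t-\Pi^{\nu_{t-n}}_n\big\|\le2\,\bQ^t_\mu(A^n_t).
\]
\end{lemma}

\begin{proof}
For each particle $i$ alive at time $t-n$, let $Z^{i}$ be the configuration of its descendants at time $t$. Let $\mathcal K$ be the number of nonempty $Z^i$. For any set $F$ of nonempty configurations, the many-to-one formula gives
\[
\E_\mu\sum_i1_F(Z^i)=\E_\mu|Z_t|\;\Pi^{\nu_{t-n}}_n(F).
\]
The first assertion is thus $\P_\mu(\mathcal K\ge1)\le\E_\mu\mathcal K$. Next, $\sum_i1_F(Z^i)=1_F(Z_t)$ when $\mathcal K\le1$. Otherwise the two sides differ by at most $\mathcal K\le2(\mathcal K-1)$. By \eqref{e:FK} and $u_s\le v_s\wedge1$,
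\begin{align*}
\E_\mu(\mathcal K-1)^+=\E_\mu\mathcal K-\P_\mu(\zeta>t)
&\le e^{-\alpha(t-n)}\bE_\mu\big(v_n(\xi_{t-n})A^n_t;\tau>t-n\big)\\
&=\E_\mu|Z_t|\;\bQ^t_\mu(A^n_t).
\end{align*}
This proves the second assertion.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec3}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Fix $s\ge0$ and put $a:=g(s)$ and $\widetilde Y:=V_s(Y)$. Since $V_s$ is $C^1$ and concave, the It\^o--Meyer formula, \eqref{e:mart} and \eqref{e:V} show that
\[
\widetilde Y_r-\int_0^{r\wedge T}\Phi(\widetilde Y_q)\,\dd q
\]
is a sup\-er\-mar\-tin\-gale. On $\{T<\infty\}$ we have $\widetilde Y_T=V_s(1)=a=Y^a_T$. Since $\alpha\le\Phi'\le\beta$, we can write $\Phi(Y^a)-\Phi(\widetilde Y)=b\,(Y^a-\widetilde Y)$ with an adapted process $b$ taking values in $[\alpha,\beta]$. Therefore
\[
e^{-\int_0^{r\wedge T}b_q\dd q}\,(Y^a_r-\widetilde Y_r)
\]
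is a bounded submartingale. It tends to $0$ as $r\to\infty$, because $\alpha>0$. Hence $Y^a_0\le\widetilde Y_0$. With $u:=\P_x(N_D>0)$, this reads
\begin{equation}\label{e:key}
1-\E_x(1-g(s))^{N_D}\le V_s(u),\qquad s\ge0 .
\end{equation}

We may assume $u>0$. Divide \eqref{e:key} by $u$ and use $V_s(u)\le e^{-\alpha s}u$ and \eqref{defB}. This gives \eqref{e:B}.

Now write $u=g(r)$, so that $V_s(u)=g(r+s)$. Divide \eqref{e:key} by $g(s)$ and let $s\to\infty$. We obtain $\E_xN_D\le e^{-\alpha r}$, that is, $H(\E_xN_D)\le u$. The upper bound in \eqref{e:H} is Markov's inequality. Finally, \eqref{e:Csub} follows from $H(y)\ge C_{sub}\,y$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
Under \eqref{LlogL}, the bound $v_s\le e^{-\alpha s}$ and \eqref{e:phi} give
\begin{equation}\label{e:epsn}
\sup_{t\ge n}\bQ^t_\mu(A^n_t)\le\eps_n:=\int_n^\infty\varphi(e^{-\alpha s})\dd s\xrightarrow[n\to\infty]{}0 .
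\end{equation}

(i) Suppose that $\nu_t\to\nu$ in total variation. Then
\[
\bP_\mu(\tau>t+s)/\bP_\mu(\tau>t)\to\bP_\nu(\tau>s).
\]
The limit is multiplicative in $s$ and positive for small $s$, so it equals $e^{-\lambda s}$ for some $\lambda<\infty$. Consequently $\|\Pi^{\nu_{t-n}}_n-\Pi^\nu_n\|\to0$ for each $n$, and Lemma \ref{approx} gives
\[
\limsup_{t\to\infty}\|\Pi^\mu_t-\Pi^\nu_n\|\le2\eps_n .
\]
Both $(\Pi^\mu_t)$ and $(\Pi^\nu_n)$ are therefore Cauchy, with a common limit $\Pi$. By \eqref{e:Csub}, $|\Pi|\in[C_{sub},1]$. This proves \eqref{e:Gamma} and the convergence of the conditional law to $\Pi/|\Pi|$. Running the system for time $s$ from $\Pi^\nu_n$ and discarding the empty configuration produces $e^{-(\alpha+\lambda)s}\Pi^\nu_{n+s}$. Letting $n\to\infty$ shows that $\Pi/|\Pi|$ is quasi-stationary.

For the converse, we show that the conditional laws of $|Z_t|$ are uniformly integrable. Since $u^a_s\le ae^{-\alpha s}$, formula \eqref{e:FK} with $n=0$ gives
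\[
u^a_t\ge(1-\delta(a))\,a\,v_t,\qquad \delta(a):=\int_0^\infty\varphi(ae^{-\alpha s})\dd s\xrightarrow[a\to0]{}0 .
\]
The quantity $j-a^{-1}(1-(1-a)^j)$ is nonnegative for every integer $j\ge0$, and it exceeds $j/2$ when $j>2/a$. Hence, by \eqref{e:Csub},
\[
\E_\mu\big(|Z_t|;|Z_t|>2/a\big)\le2\delta(a)\,\E_\mu|Z_t|\le2\delta(a)C_{sub}^{-1}\,\P_\mu(\zeta>t).
\]
So if the conditional law of $Z_t$ converges in total variation, then so does the measure $\E_\mu(Z_t(\cdot)\mid\zeta>t)$. The mass of this measure is at least $1$, and its normalization is $\nu_t$.

(ii) Fix $n$. By assumption, $\bP_{\nu_{t-n}}(\tau\le n)\to0$ as $t\to\infty$. This probability bounds the expected number of particles lost through killing up to time $n$ under $\P_{\nu_{t-n}}$. The law of $|Z_n|$ under $\P_{\nu_{t-n}}$ therefore converges to that of the Galton--Watson process at time $n$. Also $\E_{\nu_{t-n}}|Z_n|\to e^{-\alpha n}$. By Lemma \ref{approx}, for $a\in(0,1]$,
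\[
\limsup_{t\to\infty}\Big|\frac{1-\E_\mu(1-a)^{|Z_t|}}{\E_\mu|Z_t|}-e^{\alpha n}V_n(a)\Big|\le2\eps_n .
\]
As $n\to\infty$, we have $e^{\alpha n}V_n(a)\to C_{sub}(1-\mathcal B(1-a))$. The choice $a=1$ gives the survival probability, and the other values of $a$ give the conditional law.

(iii) Let $E$ consist of $(0,\infty)$ and an isolated point $*$. At $*$, a particle stays in place and is killed at rate $1$. On $(0,\infty)$, it moves to the left at unit speed and is killed at $0$. Then $u_t(y)=g(t)1_{\{y>t\}}$, and $g_1(t):=u_t(*)$ solves $g_1'=-g_1-\Phi(g_1)$. Comparing the differential equations shows that $g_1(s)\le g(bs)$, where $b:=1+(\alpha+\varphi(1))^{-1}>1$.

Put $F:=\varphi\circ g$. This function decreases to $0$, and $\int_0^\infty F=\infty$ because $C_{sub}=0$. The function $\varrho(t):=e^tg_1(t)/g(t)$ satisfies
\[
F(t)-F(bt)\le\varrho'(t)/\varrho(t)=\varphi(g(t))-\varphi(g_1(t))\le F(t).
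\]
By Fubini's theorem, $\int_0^\infty(F(s)-F(bs))\dd s=(1-b^{-1})\int_0^\infty F=\infty$. So $\varrho$ increases to $\infty$, while $\varrho'/\varrho\to0$.

Choose $t_0$ such that $2\varrho'/\varrho<1$ on $[t_0,\infty)$. Define a continuous function $\ell$, equal to $1$ on $[0,t_0]$, by letting $\ell'/\ell$ alternate between $0$ and $2\varrho'/\varrho$. Take the successive intervals so long that
\[
\liminf_{t\to\infty}\ell(t)/\varrho(t)=0,\qquad\limsup_{t\to\infty}\ell(t)/\varrho(t)=\infty .
\]
Then $\ell\to\infty$ and $\ell'/\ell\to0$. Let $\pi$ be the law with $\pi((t,\infty))=e^{-t}\ell(t)$, and let $\mu:=(\delta_*+\pi)/2$.

We have $\nu_t(\{*\})=1/(1+\ell(t))\to0$, and the density of $\nu_t$ on $(0,\infty)$ converges pointwise to $e^{-y}$. By Scheff\'e's lemma, $\nu_t$ converges in total variation. On the other hand,
\[
\P_\mu\big(Z_t(\{*\})>0\mid\zeta>t\big)=\frac{\varrho(t)}{\varrho(t)+\ell(t)}
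\]
has lower limit $0$ and upper limit $1$.
\qed

\section{Proof of Theorem \ref{thm3}}\label{sec4}

Throughout this section (H) holds and $\mu=\delta_x$. Let $\hP_x$ be the law with density $e^{\theta(\xi_t-x)-\psi(\theta)t}$ with respect to $\bP_x$ on paths of duration $t$. If $\theta>0$, then $\hE_0\xi_1=-c$.

We first collect the facts about one particle that we need. Under regularity assumptions on the jumps, statements of this type are due to Iglehart \cite{Igl}, Bertoin and Doney \cite{BD96}, Hirano \cite{Hir}, and Kyprianou and Palmowski \cite{KP}. The proposition is only a tool here, and we prove it because we need it under (H) alone. The insertion argument follows the ideas behind the ratio limit theorems of Kingman and Orey \cite{KO} and Kesten \cite{Kes63}. The last step uses Siegmund's duality \cite{Sie}.

\begin{proposition}\label{oneparticle}
For every $s\ge0$,
\begin{equation}\label{e:ratio}
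\lim_{t\to\infty}\bP_x(\tau>t+s)/\bP_x(\tau>t)=e^{\psi(\theta)s}.
\end{equation}
If $\theta>0$, then
\begin{equation}\label{e:expmom}
\sup_{t\ge0}\int e^{\lambda y}\nu_t(\dd y)<\infty,\qquad \lambda<\theta,
\end{equation}
and $\nu_t$ converges weakly to a law $\nu(\dd y)=e^{-\theta y}k(y)\dd y$ that does not depend on $x$. This law is quasi-stationary, with $\bP_\nu(\tau>s)=e^{\psi(\theta)s}$. The function $k$ is bounded if $c>0$.
\end{proposition}

\begin{proof}
For Borel functions with $0\le h(y)\le e^{-\theta y}$, put
\[
a_t(h):=\hE_x(h(\xi_t);\tau>t),\qquad a_t:=a_t(e^{-\theta\,\cdot})=e^{-\theta x-\psi(\theta)t}\,\bP_x(\tau>t).
\]

{\bf Step 1:} We show that $a_t=e^{o(t)}$. Clearly $a_t\le1$. Put
\[
\psi_K(\lambda):=\log\bE_0\big(e^{\lambda\xi_1};\inf_{s\le1}\xi_s>-K\big).
\]
These functions are lower semicontinuous and increase to $\psi$ with $K$. For large $K$ they tend to $\infty$ with $\lambda$. Hence $\inf_{\lambda\ge0}\psi_K(\lambda)\to\psi(\theta)$.

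Consider the event that $\xi_n\ge0$ and that the increments over each of the first $n$ unit intervals stay above $-K$. By Cram\'er's theorem for half-lines, which needs no moment assumption \cite[Corollary 2.2.19]{DZ}, its $\bP_0$-probability is $\exp\{n\inf_{\lambda\ge0}\psi_K(\lambda)+o(n)\}$. On this event, some cyclic permutation of the $n$ pieces makes $\xi_j\ge0$ for all integers $j\le n$. So $\bP_K(\tau>n)$ is at least $1/n$ times that probability. Since $-\xi$ is not a subordinator, the process can pass from $x$ to above $K$ before time $\tau$. Letting $K\to\infty$ proves the claim.

{\bf Step 2:} We show that, for every $s\ge0$ and every nonempty open interval $O$, we have $\bP_0(\xi_{n+s}\in O)>0$ for all large integers $n$.

Let $\Sigma_n$ be the support of $\xi_n$ under $\bP_0$. By (H), $\Sigma_1$ contains points $p<0<q$, and the group $\bigcup_n(\Sigma_n-\Sigma_n)$ is dense. So some $\Sigma_n$ contains two points at a positive distance $\delta$ smaller than the length of $O$. Then some $\Sigma_{n_1}$ contains an arithmetic progression with step $\delta$ that spans more than $q-p$. Add to this progression one point of the support of $\xi_s$ and the points $ip+(n-i)q$, $0\le i\le n$. The resulting set has gaps of length at most $\delta$ and spans an interval that increases to $\R$ as $n\to\infty$. This proves the claim.

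{\bf Step 3:} We prove \eqref{e:ratio}. Let $B$ be a set of paths of duration $L$ with $\hP_0(B)>0$. Take $\xi$ with law $\hP_x$ and an independent index $J$, uniform on $\{1,\dots,\lfloor t/2\rfloor\}$. At time $J$, insert into the increments of $\xi$ an independent piece with law $\hP_0(\cdot\mid B)$. With respect to $\hP_x$, the law of the new path $\xi^B$ has density
\[
\Delta_t=\frac1{\lfloor t/2\rfloor\,\hP_0(B)}\sum_{j=1}^{\lfloor t/2\rfloor}1_B\big((\xi_{j+s}-\xi_j)_{s\le L}\big).
\]
The summands are bounded and finitely dependent. So for every $\delta>0$, the probability $\hP_x(|\Delta_t-1|>\delta)$ is exponentially small, and hence $o(a_t)$ by Step 1. Since $a_{t+L}\le e^{-\psi(\theta)L}a_t$, it follows that
\begin{equation}\label{e:insert}
\hE_x\big(h(\xi^B_{t+L});\ \xi^B\text{ stays positive on }[0,t+L]\big)=a_{t+L}(h)+o(a_t).
\end{equation}

For each $K$ we also have
\begin{equation}\label{e:low}
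\hE_x\big(e^{-\theta\xi_t};\tau>t,\ \xi_J\le K\big)=o(a_t).
\end{equation}
Indeed, from any point below $K$ the process is killed within a fixed time with probability bounded away from $0$. So it is exponentially unlikely to survive to time $t$ while lying below $K$ at more than $\delta t$ integer times before $t/2$.

For $z\ge0$ and $\eps>0$, put $h_{z,\eps}(y):=\inf_{z\le r\le z+\eps}h(y+r)$. Suppose that $\bP_0(z\le\xi_L\le z+\eps)>0$. Let $B$ be the set of pieces with increment in $[z,z+\eps]$ and infimum above $-K$, for large $K$. If $\xi$ survives and $\xi_J>K$, then $\xi^B$ survives. Hence \eqref{e:insert} and \eqref{e:low} give
\begin{equation}\label{e:up}
a_{t+L}(h)\ge a_t(h_{z,\eps})-o(a_t).
\end{equation}
Suppose next that $\bP_0(-\eps\le\xi_L\le0)>0$, and let $B$ be the set of pieces with increment in $[-\eps,0]$. If $\xi^B$ survives, then so does $\xi$. Hence
\begin{equation}\label{e:down}
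a_t(h)\ge a_{t+L}(h_{0,\eps})-o(a_t).
\end{equation}

Fix $s\ge0$. By Step 2, both inequalities hold for $L=n$ and for $L=n+s$ once $n$ is large. With $h(y)=e^{-\theta y}$ and $z=0$, they show that all limit points of $a_{t+n}/a_t$ and $a_{t+n+s}/a_t$ lie in $[e^{-\theta\eps},e^{\theta\eps}]$. Since $\eps$ is arbitrary, $a_{t+s}/a_t\to1$. This is \eqref{e:ratio}.

We record two consequences. By \eqref{e:ratio} and monotonicity in $t$, for every $\delta>0$ there is $C$ such that
\begin{equation}\label{e:unif}
C^{-1}e^{(\psi(\theta)-\delta)s}\le\frac{\bP_x(\tau>t+s)}{\bP_x(\tau>t)}\le Ce^{(\psi(\theta)+\delta)s},\qquad s,t\ge0 .
\end{equation}
Next, combine \eqref{e:up} and \eqref{e:down} for two lengths that differ by $s$, and let $\eps\to0$. For every continuous $h\ge0$ with compact support in $[0,\infty)$, we obtain
\begin{equation}\label{e:shift}
a_{t+s}(h)\ge a_t(h(\cdot+z))-o(a_t),\qquad s\in\R,\ z\ge0 .
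\end{equation}

{\bf Step 4:} From now on $\theta>0$. We prove \eqref{e:expmom}. Take $\lambda\in(0,\theta)$ and $\eps\in(0,1/2)$, and put $s:=(1-\eps)y/|\psi'(\lambda)|$. Under the law tilted by $\lambda$, the process has mean $\psi'(\lambda)<0$. Started from $y$, it survives to time $s$ and satisfies $\xi_s\le2\eps y$ with probability tending to $1$ as $y\to\infty$. Since $\psi(\lambda)\ge\psi(\theta)$, for large $y$ we get
\[
\bP_y(\tau>s)\ge\tfrac12e^{\psi(\theta)s+\lambda(1-2\eps)y}.
\]
By the Markov property, $\nu_t([y,\infty))\,\bP_y(\tau>s)$ is at most the ratio in \eqref{e:unif}. Thus
\[
\nu_t([y,\infty))\le2Ce^{\delta s-\lambda(1-2\eps)y}.
\]
Taking $\lambda$ close to $\theta$, and then $\eps$ and $\delta$ small, proves \eqref{e:expmom}.

{\bf Step 5:} We identify the limit. Let $\nu$ be a weak limit of $\nu_{t_j}$ on $[0,\infty)$, where $t_j\to\infty$, and put $\tilde\nu(\dd y):=e^{\theta y}\nu(\dd y)$. Note that $a_t(h)/a_t=\nu_t(e^{\theta\,\cdot}h)$. By \eqref{e:shift} with $z=0$, the laws $\nu_{t_j+s}$ also converge to $\nu$. By \eqref{e:shift} with $s=0$, we have $\tilde\nu(O)\le\tilde\nu(O+z)$ for all Borel sets $O\subset[0,\infty)$ and all $z\ge0$. So $\tilde\nu$ has no atoms and its distribution function is convex. It therefore has a nondecreasing density $k$, which we write as $k(y)=\kappa([0,y))$ for a Radon measure $\kappa$ on $[0,\infty)$.

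For bounded continuous $h$, the map $y\mapsto\bE_y(h(\xi_s);\tau>s)$ is continuous outside a countable set. We may thus pass to the limit in the Markov property and obtain
\[
\bP_\nu(\xi_s\in\cdot\,,\ \tau>s)=e^{\psi(\theta)s}\nu .
\]
Take $s=1$, pass to $\hP$, and use the final position as the variable of integration. This gives
\[
k(z)=\hE_0\Big(k(z-\xi_1);\ \xi_1-\inf_{r\le1}\xi_r<z\Big)
=\int\kappa(\dd y)\,\hP_0\Big(\max\big\{y+\xi_1,\ \xi_1-\inf_{r\le1}\xi_r\big\}<z\Big)
\]
for almost every $z>0$, and then for all $z>0$ by left continuity. So $\kappa$ is an invariant measure for the process $\xi$ under $\hP$, reflected at $0$ and observed at integer times.

This chain is Harris recurrent. Indeed, $\liminf\xi_t=-\infty$ because $\hE_0\xi_1\le0$. The reflected process therefore comes back near $0$ at arbitrarily large times, and the chain visits $[0,K]$ infinitely often if $K$ is large. The set $[0,K]$ is small: on the event $\{\xi_n-\xi_0\le-K\}$, the position at time $n$ does not depend on the starting point in $[0,K]$.

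A Harris recurrent chain has a unique $\sigma$-finite invariant measure up to a constant \cite[Theorem 10.0.1]{MT}. Since $\nu$ is a probability, it depends neither on $(t_j)$ nor on $x$. If $c>0$, the law of $\sup_t\xi_t$ under $\hP_0$ is an invariant probability, so $\kappa$ is finite and $k$ is bounded.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}.}
We treat $\theta=0$ in Step 1. For $\theta>0$, we prove sufficiency in Step 2 and necessity in Step 3.

{\bf Step 1:} Suppose that $\theta=0$, so that $\chi=-\alpha$. By Lemma \ref{approx}, the bound $u_n\le g(n)$ and \eqref{e:ratio},
\[
\limsup_{t\to\infty}|\Pi^\mu_t|\le e^{\alpha n}g(n)\qquad\text{for every }n.
\]
The right side tends to $0$ if $m\ge1$ or if \eqref{LlogL} fails. Otherwise Theorem \ref{thm2}(ii) applies and gives the first two assertions of (i).

For the last assertion, fix $n$ and let $X$ have law $\nu_{t-n}$. As in the proof of Theorem \ref{thm2}(ii), killing during the last $n$ units of time has vanishing probability. By Lemma \ref{approx} and \eqref{e:epsn}, the conditional law of $M_t$ is within $C\eps_n+o(1)$ in total variation of the law of $X+M'$. Here $M'$ is independent of $X$ and is the maximum at time $n$ of the system without killing, started from $0$ and conditioned on survival. Likewise, $\nu_t$ is within $o(1)$ of the law of $X$ plus an independent copy of $\xi_n-\xi_0$. Both added terms vanish after division by $b_t$. Letting $t\to\infty$ and then $n\to\infty$ completes the proof of (i).

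{\bf Step 2:} Suppose that $\theta>0$, $\chi<0$ and \eqref{LlogL} holds. For small $\delta>0$, put $\lambda:=\theta/(1+\delta+\delta^2)$. Then $(1+\delta)\lambda<\theta$. Since $\psi(\lambda)=\psi(\theta)+\theta c\,\delta+o(\delta)$,
\[
(1+\delta)(\psi(\lambda)-\alpha)-\Lambda=\delta\chi+o(\delta).
\]
Fix $\delta$ for which this number is negative. Chernoff's bound gives $v_s(y)\le e^{\lambda y+(\psi(\lambda)-\alpha)s}$. By \eqref{e:Qs}, \eqref{e:expmom} and the lower bound in \eqref{e:unif}, there are $b,C>0$ such that
\[
\bQ^t_\mu\big(v_s(\xi_{t-s})^\delta\big)=\frac{\nu_{t-s}(v_s^{1+\delta})}{\nu_{t-s}(v_s)}\le Ce^{-2b\delta s},\qquad0\le s\le t .
\]
Markov's inequality now yields
\[
\sup_{t\ge n}\bQ^t_\mu(A^n_t)\le\eps'_n:=\int_n^\infty\big(\varphi(e^{-bs})+C\varphi(1)e^{-b\delta s}\big)\dd s .
\]
By \eqref{e:phi}, $\eps'_0<\infty$ and $\eps'_n\to0$. Lemma \ref{criterion} and Jensen's inequality give $|\Pi^\mu_t|\ge e^{-\eps'_0}$.

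We can realize the laws $\P_y$, $y>0$, by translating a single system without killing. For all but countably many $y$, almost surely no line of descent has infimum exactly $-y$ on $[0,n]$. So for bounded continuous $F$, the map $y\mapsto\E_y(F(Z_n);\zeta>n)$ is continuous outside a countable set. As $\nu$ has a density,
\begin{equation}\label{e:weak}
\Pi^{\nu_{t-n}}_n\longrightarrow\Pi^\nu_n\quad\text{weakly as }t\to\infty .
\end{equation}
The total variation norm is lower semicontinuous under weak convergence, so Lemma \ref{approx} gives $\|\Pi^\nu_n-\Pi^\nu_{n'}\|\le2\eps'_n+2\eps'_{n'}$. Let $\Pi$ be the limit of $\Pi^\nu_n$ in total variation. Using Lemma \ref{approx} and \eqref{e:weak} once more, we see that $\Pi^\mu_t\to\Pi$ weakly. Thus $\Gamma=|\Pi|>0$, and the conditional law converges to $\Pi/|\Pi|$. This limit does not depend on $x$. It is quasi-stationary by the argument in the proof of Theorem \ref{thm2}(i).

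{\bf Step 3:} Suppose that $\theta>0$, and that \eqref{LlogL} fails or $\chi\ge0$. The proof of \eqref{e:weak} used neither condition, so Lemma \ref{approx} gives $\limsup_t|\Pi^\mu_t|\le|\Pi^\nu_n|$ for every $n$. It suffices to show that $|\Pi^\nu_n|\to0$. Since $\nu$ is quasi-stationary, \eqref{e:Qs} becomes
\begin{equation}\label{e:Qnu}
\bQ^n_\nu\big(h(\xi_{n-s})\big)=e^{-\Lambda s}\,\nu(hv_s).
\end{equation}
There are three cases.

\emph{Case 1: \eqref{LlogL} fails.} Put $b:=|\Lambda|+1$. By \eqref{e:Qnu},
\[
\bQ^n_\nu\big(v_s(\xi_{n-s})\le e^{-bs}\big)\le e^{-s}.
\]
Hence $A_n\ge\int_0^n\varphi(e^{-bs})\dd s-\varphi(1)W_n$, where $W_n\ge0$ has mean at most $1$. By \eqref{e:phi}, $A_n\to\infty$ in probability, and Lemma \ref{criterion} applies.

\emph{Case 2: $\chi\ge0$ and $c=0$.} Then $\Lambda\ge0$, and $|\Pi^\nu_n|\le e^{-\Lambda n}\nu(v_n\wedge1)$. This tends to $0$ if $\Lambda>0$. If $\Lambda=0$, then $v_n(y)\le e^{\theta y}\hP_y(\tau>n)\to0$ for every $y$, and we conclude by dominated convergence.

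\emph{Case 3: $\chi\ge0$ and $c>0$.} Fix $\eta\in(0,1)$ and put $y_j:=cj+\sqrt j$. Since $k$ is bounded, \eqref{e:Qnu} gives
\begin{equation}\label{e:high}
\bQ^n_\nu\big(\xi_{n-j}\ge y_j,\ v_j(\xi_{n-j})<1/\eta\big)
\le\eta^{-1}e^{-\Lambda j}\nu([y_j,\infty))\le C\eta^{-1}e^{-\theta\sqrt j}.
\end{equation}
For $j_0\le n$, let $G$ be the event that $\xi_{n-j}<y_j$ for all integers $j\in[j_0,n]$. Bound $k$ by its supremum, use $\xi_n$ as the variable of integration, and reverse the increments. We get
\begin{align*}
\bQ^n_\nu(G)&=\int_0^\infty k(y)\,\hE_y\big(e^{-\theta\xi_n};G,\ \tau>n\big)\dd y\\
&\le\|k\|_\infty\int_0^\infty e^{-\theta z}\,\hP_0\big(z-\xi_j<y_j\text{ for all }j_0\le j\le n\big)\dd z .
\end{align*}
Under $\hP_0$, the sequence $X_j:=-\xi_j-cj$ is a nondegenerate centered random walk. By Stone's theorem \cite{Sto}, any such walk satisfies $\limsup X_j/\sqrt j=\infty$ almost surely. Hence $\bQ^n_\nu(G)\to0$ as $n\to\infty$. Together with \eqref{e:high}, this yields
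\[
\limsup_{n\to\infty}\bQ^n_\nu(\Omega_n)\le C\eta^{-1}\sum_{j\ge j_0}e^{-\theta\sqrt j}.
\]
Let $j_0\to\infty$, apply Lemma \ref{criterion}, and let $\eta\to0$. This gives $|\Pi^\nu_n|\to0$ and completes the proof.
\qed

\section{Proof of Theorem \ref{thm4}}\label{sec5}

The following estimate shows that the nonlinearity matters only where the first moment is not small. It holds for every motion and every set $D$.

\begin{lemma}\label{level}
Suppose that $m<1$ and \eqref{LlogL} holds. For $\eps\in(0,1)$,
\[
\bE_x\int_0^Te^{-\alpha s}\Phi_0(\bar Y_s\wedge\eps)\,\dd s\le\omega(\eps)\,\E_xN_D,
\]
where $\omega(\eps):=\alpha^{-1}\int_0^1\Phi_0(z\wedge\eps)z^{-2}\dd z$ tends to $0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{e:phi} and dominated convergence, $\omega(\eps)$ is finite and tends to $0$. Put
\[
\Psi(y):=\frac y\alpha\int_0^y\Phi_0(z\wedge\eps)z^{-2}\dd z,\qquad y\in[0,1].
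\]
Then $\Psi$ is $C^1$, and $\alpha(y\Psi'(y)-\Psi(y))=\Phi_0(y\wedge\eps)$. The right side is nondecreasing, so $\Psi$ is convex. Since $e^{-\alpha(r\wedge T)}\bar Y_r$ is a martingale, the It\^o--Meyer formula shows that
\[
e^{-\alpha(r\wedge T)}\Psi(\bar Y_r)-\int_0^{r\wedge T}e^{-\alpha s}\Phi_0(\bar Y_s\wedge\eps)\,\dd s
\]
is a submartingale. Its initial value is nonnegative, and its first term tends to $\Psi(1)e^{-\alpha T}=\omega(\eps)e^{-\alpha T}$. Taking expectations gives the result.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm4}.}
Take $D=[0,\infty)\times(y,\infty)$ with $y>x$, and let $\sigma_y:=\inf\{t:\xi_t>y\}$. Put
\[
u(x,y):=\P_x(M>y),\qquad v(x,y):=\E_xN_D=\bE_x(e^{-\alpha\sigma_y};\sigma_y<\tau).
\]
By \eqref{e:mart},
\begin{equation}\label{e:diff}
v(x,y)-u(x,y)=\bE_x\int_0^{\sigma_y\wedge\tau}e^{-\alpha s}\Phi_0(u(\xi_s,y))\,\dd s .
\end{equation}
We find the asymptotics of $v$ in Step 1 and of the occupation measure near $y$ in Step 2. In Step 3 we combine them.

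{\bf Step 1:} Since $\bar F(y)=\bE_0e^{-\alpha\sigma_y}$, the strong Markov property gives
\[
v(x,y)=\bar F(y-x)-\bE_x\big(e^{-\alpha\tau}\bar F(y-\xi_\tau);\tau<\sigma_y\big).
\]
As $\xi_\tau\le0$, condition \eqref{e:Lgamma} and dominated convergence yield
\begin{equation}\label{e:vlim}
\lim_{y\to\infty}v(x,y)/\bar F(y)=R(x)\ge e^{\gamma x}-\bE_xe^{-\alpha\tau}>0 .
\end{equation}

{\bf Step 2:} Let $h\ge0$ be bounded and nonincreasing on $[0,\infty)$, with compact support. Put
\[
U(y):=\bE_0\int_0^{\sigma_y}e^{-\alpha s}h(y-\xi_s)\,\dd s .
\]
By the Wiener--Hopf factorization \cite[Chapter 6]{Kyp}, at the exponential time the distance of $\xi$ from its supremum is independent of $S$ and has the law of $I$. Therefore
\[
U(y)=\alpha^{-1}\bE\big(\tilde h(y-S);S\le y\big),\qquad \tilde h(a):=\bE\,h(a+I).
\]
The function $\tilde h$ is again nonincreasing with compact support. By \eqref{e:Lgamma}, for every $a\ge0$,
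\[
\bP(y-a<S\le y)/\bar F(y)\to e^{\gamma a}-1 .
\]
Hence
\[
\lim_{y\to\infty}\frac{U(y)}{\bar F(y)}=\mathcal L(h):=\frac\gamma\alpha\int_0^\infty e^{\gamma a}\,\bE\,h(a+I)\,\dd a .
\]
In particular, $U\le C\bar F$ on $[0,\infty)$. The strong Markov property at $\tau$ gives
\[
\bE_x\int_0^{\sigma_y\wedge\tau}e^{-\alpha s}h(y-\xi_s)\,\dd s
=U(y-x)-\bE_x\big(e^{-\alpha\tau}U(y-\xi_\tau);\tau<\sigma_y\big).
\]
As in Step 1, we conclude that
\begin{equation}\label{e:green}
\lim_{y\to\infty}\frac1{\bar F(y)}\,\bE_x\int_0^{\sigma_y\wedge\tau}e^{-\alpha s}h(y-\xi_s)\,\dd s=R(x)\mathcal L(h).
\end{equation}

{\bf Step 3:} Fix a large $K$, and split the integral in \eqref{e:diff} according to whether $y-\xi_s>K$.

Where $y-\xi_s>K$, we have $u(\xi_s,y)\le v(\xi_s,y)\le\bar F(K)$. By Lemma \ref{level}, this part contributes at most $\omega(\bar F(K))\,v(x,y)$.

For $0\le z\le K$, the difference $w(z)-u(y-z,y)$ is nonnegative. It is at most the probability that the system without killing, started from $0$, ever enters $(-\infty,K-y]$. That probability tends to $0$ as $y\to\infty$, because the system dies out. So $u(y-z,y)\to w(z)$ uniformly on $[0,K]$. Apply \eqref{e:green} to $h_K:=(\Phi_0\circ w)1_{[0,K]}$, and to $1_{[0,K]}$ to control the error. The second part, divided by $\bar F(y)$, then tends to $R(x)\mathcal L(h_K)$.

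Combining the two parts with \eqref{e:diff} and \eqref{e:vlim}, we get
\[
\limsup_{y\to\infty}\Big|\frac{u(x,y)}{\bar F(y)}-R(x)\big(1-\mathcal L(h_K)\big)\Big|\le\omega(\bar F(K))R(x).
\]
As $K\to\infty$, the right side tends to $0$ and $\mathcal L(h_K)$ increases to $1-C_*$. This proves the stated limit. Finally, $C_*\in[C_{sub},1]$ by \eqref{e:Csub} and \eqref{e:vlim}.
\qed

\end{document}
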